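\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\row}[1]{\mathsf{#1}}
\newcommand{\al}[1]{\textup{\textbf{[#1]}}~}

\begin{document}

\title[The Cherednik algebra of $H_3$ in non-modular characteristic]{Irreducible representations of the rational Cherednik algebra of type $H_3$ in all non-modular characteristics}
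\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the characters of all irreducible lowest weight representations of the rational Cherednik algebra $H_c(H_3,\h)$, for every parameter $c$ and in every characteristic $p$ not dividing the order of the group. For $c\in\mathbb F_p$ we give the terms of their minimal free resolutions. Letting $p$ grow, we recover the characters over $\mathbb C$ found by Balagovi\'c and Puranik, and refine them to resolutions.
\end{abstract}

\maketitle

\section{Introduction}

The rational Cherednik algebra $H_c(W,\h)$ of a finite reflection group has a standard module $M_c(\tau)$ for each irreducible representation $\tau$ of $W$. A basic problem is to find the character of its irreducible quotient $L_c(\tau)$. For $W=H_3$ and the field $\mathbb C$ this was solved by Balagovi\'c and Puranik \cite[Theorem 3.1]{BP}. Norton \cite{N1,N2} then treated many parameters for the other exceptional Coxeter groups, and Losev and Shelley-Abrahamson \cite{LS} counted the irreducible modules with a given support.

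The same problem makes sense in characteristic $p$. There every $L_c(\tau)$ is finite dimensional, and the characters over $\mathbb C$ describe only the lowest degrees, and only for large $p$. General theory is available for $p\gg0$, notably in type $A$ \cite{BFG} and for symplectic resolutions \cite{Lo}. Explicit answers that include small primes are known in rank one \cite{Lat}, for $S_3$ \cite{BB}, and for particular lowest weights or generic parameters in several families \cite{BC,DS}. We know of no irreducible group of rank greater than two for which all $\tau$, all $c$ and all $p\nmid|W|$ have been treated.

This paper does so for $H_3$, where $p\nmid |W|$ means $p\ge7$. The results are Theorems \ref{main} and \ref{generic}. For $c=-m$ with $0\le m<p/2$, the resolutions have a shape that depends only on which of seven intervals contains $m/p$, and no prime is exceptional. The theorem of \cite{BP} follows in a stronger form (Corollary \ref{zero}), with no computer calculation. We do not treat $p=2,3,5$, where the group algebra is not semisimple.

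The guiding picture, of alcoves whose walls are crossed by partial Ringel dualities, is the one developed for $p\gg0$ by Losev \cite{Lo} within the program of Bezrukavnikov and Okounkov. For small $p$ it cannot be used as it stands. When $p=7$, for instance, the step from $m=2$ to $m=3$ crosses three walls. We therefore construct a category for every real value $u$ of $m/p$, by mutations in the derived category at $c=0$. Each mutation requires certain linear maps to have maximal rank, and we check this for all $p\ge7$. We then identify these categories with categories $\cO$ using slope stability, in the manner of Langton \cite{La}, and a deformation argument of Rouquier \cite{R}.

Section 2 fixes notation and Section 3 states the results. Section 4 constructs the mutations, and Section 5 relates them to the Cherednik algebra. Sections 6--11 treat the six walls and do not depend on Section 5. Section 12 treats $c\notin\mathbb F_p$.

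\section{Preliminaries}

\subsection{Rational Cherednik algebras}
Let $k$ be algebraically closed of characteristic $p\ge7$, let $W=H_3$, and let $\h$ be its reflection representation over $k$. For $c\in k$, the algebra $H_c$ is generated by $W$, $S=\mathrm S\h^*$ and $\mathrm S\h$, with the relations of the semidirect products and
$$[y,x]=(y,x)-c\sum_s(\alpha_s,y)(x,\alpha_s^\vee)s\qquad(x\in\h^*,\ y\in\h).$$
The sum is over the $15$ reflections, and $(\alpha_s,\alpha_s^\vee)=2$. We put $\deg x=1$ and $\deg y=-1$. Dunkl operators embed $H_c$ in its localization $D(\h^{\rm reg})\rtimes W$, and $p$-th powers of elements of $S^W$ and $(\mathrm S\h)^W$ are central \cite[Section 2]{BC}.

\subsection{Category $\cO$}
Let $\cO_c$ be the category of graded $H_c$-modules finitely generated over $S$. It contains the standard modules $M_c(\tau)=S\otimes\tau$. Its simple objects are the shifts of the finite dimensional modules $L_c(\tau)$, the quotients of $M_c(\tau)$ by the kernel of the contravariant form \cite{BC}.

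Let $\kappa_\tau$ be the scalar by which $\sum_ss$ acts on $\tau$. The Euler element minus the degree acts on $M_c(\tau)$, generated in degree $d$, by $3/2-c\kappa_\tau-d$. The category $\cO_c$ splits according to this element of $k$.

\subsection{The group $H_3$}
In the notation of \cite{BP}, the irreducible representations of $W=\mathbb Z_2\times A_5$ are $\mathbf1_\pm,\mathbf3_\pm,\widetilde{\mathbf3}_\pm,\mathbf4_\pm,\mathbf5_\pm$, with $\h=\mathbf3_-$. Given $p$ and an integer $m$, we rename them:
$$a=\mathbf1_+,\quad f=\mathbf5_+,\quad
(b,\beta)=\begin{cases}(\mathbf3_-,\widetilde{\mathbf3}_-)&p\equiv\pm1\ (5),\\ (\widetilde{\mathbf3}_-,\mathbf3_-)&p\equiv\pm2\ (5),\end{cases}
\quad g=\begin{cases}\mathbf4_+&m\text{ even},\\ \mathbf4_-&m\text{ odd}.\end{cases}$$
We write $\sigma'=\sigma\otimes\det$, and take $m=0$ when no $m$ is specified. Thus $b$ is the Frobenius twist of $\h^*$. The table lists $\kappa_\sigma$ and, for $m=0$, the degrees in which $\sigma$ occurs in the coinvariant algebra of $\mathrm Sb$.
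$$\begin{array}{|c|c|c|c|c|c|}\hline
\sigma&a&b&\beta&f&g\\\hline
\kappa_\sigma&15&5&5&3&0\\\hline
\text{degrees}&0&1,5,9&3,5,7&2,4,6,8,10&4,6,8,12\\\hline
\end{array}$$
Passing to $\sigma'$ negates $\kappa$ and replaces each degree $i$ by $15-i$. Also for $m=0$,
$$b\otimes b=a+b'+f,\quad b\otimes\beta=f+g,\quad b\otimes g=\beta+f'+g',\quad b\otimes f=b+\beta+f'+g',$$
and $\Lambda^2f=b'+\beta'+g$.

A \emph{label} is a symbol $\lambda=\sigma_j$ with $j\in\mathbb Z$. Its \emph{dual} is $\lambda^\vee=\sigma'_{3-j}$, and its \emph{height} at $u\in\mathbb R$ is $|\lambda|_u=j+u\kappa_\sigma$. The \emph{walls}
$$1/10,\quad1/6,\quad1/5,\quad3/10,\quad1/3,\quad2/5$$
cut $[0,1/2)$ into seven \emph{alcoves}, numbered $0,\dots,6$ from left to right.

\section{Main theorem}

In the following list, \al{$\nu$}$\lambda\mid T_1$ is an entry for alcove $\nu$. It consists of a label $\lambda$ and a multiset of labels $T_1$, and $\sigma_{i,j}$ abbreviates $\sigma_i,\sigma_j$. The \emph{table} of the entry is
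$$T_0=\{\lambda\},\qquad T_1,\qquad T_2=T_1^\vee,\qquad T_3=\{\lambda^\vee\}.$$

{\raggedright
\begin{itemize}\itemsep4pt
\item[$\row A$:] \al0$a_0\mid b_1$;\quad \al1$a'_3\mid b'_2$;\quad \al2$f'_1\mid a'_5,b'_2,f_0$;\quad \al3$f'_1\mid b'_2,\beta'_2,f_0,g_2$;\\
\al4$f'_1\mid a'_{5,7},b'_2,\beta_{-1},f_0,g_2$;\quad \al5$g_0\mid a_{-4},b'_2,\beta_{-1},f'_3,g'_1$;\quad \al6$a_{-6}\mid b_{-1},\beta_{-1},f'_3$.

\item[$\row B$:] \al0$b_0\mid a_1,b'_1,f_1$;\quad \al1$a_{-1}\mid f_1$;\quad \al2$a'_4\mid f'_2$;\quad \al3$g_1\mid\beta_0,f'_2$;\\
\al4$g_1\mid a_{-3},f'_2$;\quad \al5$a'_6\mid f'_2,g'_2$;\quad \al6$g'_0\mid a'_8,b_{-2,0},f'_2$.

\item[$\row C$:] \al0$b'_0\mid a'_1,b_1,f'_1$;\quad \al1$b_{-1}\mid a_{-2,0},f'_1$;\quad \al{2--4}$b_{-1}\mid f_0$;\\
\al5$b_{-1}\mid a_{-4},g'_1$;\quad \al6$a'_7\mid b'_4,g'_1$.

\item[$\row D$:] \al0$a'_0\mid b'_1$;\quad \al1$b'_{-1}\mid a'_{2,4,6},b_{-2,0}$;\quad \al{2--4}$b'_{-1}\mid b_{-2,0},f'_{0,2,4}$;\\
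\al5$b'_{-1}\mid a'_{4,6,8},b_{-2,0},g_{-1,1,3}$;\quad \al6$g_{-3}\mid a_{-9,-7,-5,-3},b'_{1,3,5,7},g'_{-2,0,2}$.

\item[$\row E$:] \al{0,1}$\beta_0\mid f_1,g_1$;\quad \al2$\beta_0\mid a_{-1},g_1$;\quad \al3$a'_4\mid\beta'_3,g_1$;\quad \al4$\beta'_1\mid a'_{6,6,8},\beta_{-2,0},g_1$;\\
\al5$\beta'_1\mid\beta_{-2,0},f'_{2,2,4},g'_{0,2}$;\quad \al6$\beta'_1\mid a'_{6,8},b_{-2,0},\beta_{-2,0},f'_{2,2,4}$.

\item[$\row F$:] \al{0,1}$\beta'_0\mid f'_1,g'_1$;\quad \al2$\beta'_0\mid a'_{3,5},f_0,g'_1$;\quad \al3$g'_{-1}\mid a_{-4,-2},\beta'_{2,2,4},f_0,g_{0,2}$;\\
\al4$g'_{-1}\mid a'_{5,5,7,7},\beta_{-1,-1,1},f_0,g_{0,2}$;\quad \al5$f_{-2}\mid a_{-6,-4},\beta_{-1,-1,1},f'_{1,1,3,3},g'_{1,1,3}$;\\
\al6$f_{-2}\mid a'_7,b_{-1,-1,1},\beta_{-1,-1,1},f'_{1,1,3,3}$.

\item[$\row G$:] \al{0,1}$g_0\mid\beta_1,f'_1,g'_1$;\quad \al2$g_0\mid a'_{3,5},\beta_1,f_0,g'_1$;\quad \al3$\beta_{-1}\mid a_{-2},\beta'_2,f_0,g_2$;\\
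\al4$a_{-4}\mid f_0,g_2$;\quad \al5$g'_1\mid a'_7,f_0$;\quad \al6$b_{-1}\mid f_0$.

\item[$\row H$:] \al{0,1}$g'_0\mid\beta'_1,f_1,g_1$;\quad \al2$g'_0\mid a_{-1},\beta'_1,g_1$;\quad \al3$a_{-3}\mid\beta_0$;\\
\al4$a'_6\mid\beta'_3$;\quad \al5$f'_2\mid\beta'_3,g_1$;\quad \al6$f'_2\mid a_{-5},b'_3,\beta'_3$.

\item[$\row I$:] \al0$f_0\mid b_1,\beta_1,f'_1,g'_1$;\quad \al1$f_0\mid a_0,\beta_1,f'_1,g'_1$;\quad \al2$a_{-2}\mid\beta_1,g'_1$;\\
\al3$\beta'_2\mid a'_5,g'_1$;\quad \al4$\beta_{-1}\mid a_{-4},g'_1$;\quad \al{5,6}$\beta_{-1}\mid f_0$.

\item[$\row J$:] \al0$f'_0\mid b'_1,\beta'_1,f_1,g_1$;\quad \al1$f'_0\mid a'_{2,4},b_0,\beta'_1,f_1,g_1$;\quad \al2$f_{-1}\mid a_{-3,-1},b_0,\beta'_1,f'_2,g_1$;\\
\al3$f_{-1}\mid b_0,\beta_0,f'_2,g'_0$;\quad \al4$f_{-1}\mid a_{-3},b_0,f'_2,g'_0$;\quad \al5$a_{-5}\mid b_0,g_1$;\quad \al6$b'_3\mid a'_8,g_1$.
\end{itemize}\par}

In each alcove every irreducible representation occurs exactly once as $T_0$.

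\begin{theorem}\label{main}
Let $p\ge7$ and $c=-m$, where $0\le m<p/2$ is an integer. Read a label $\sigma_j$ as the representation $\sigma$ placed in degree $pj+m\kappa_\sigma$. For each entry $\lambda\mid T_1$ of the alcove containing $m/p$, the irreducible module with lowest weight $\lambda$ has a minimal $W$-equivariant graded free resolution over $S$ of the form
$$0\to S\otimes T_3\to S\otimes T_2\to S\otimes T_1\to S\otimes T_0\to L_c(\lambda)\to0.$$
In particular, in the Grothendieck group of $\cO_c$,
$$L_c(\lambda)=M_c(\lambda)-\sum_{\mu\in T_1}\bigl(M_c(\mu)-M_c(\mu^\vee)\bigr)-M_c(\lambda^\vee).$$
For $c=m$, tensor all terms with $\det$ and keep the degrees.
\end{theorem}

\begin{proof}
Sections 6--11 verify the hypothesis of Proposition \ref{cross} at the six walls. Hence statement $P(\nu)$ of Section \ref{statement} holds for all $\nu$. By Theorem \ref{equiv}, the multiplicity of $\mu$ in $T_i$ is the dimension of $\Ext^i$ from $L_c(\lambda)$ to the costandard module labelled $\mu$. That module is coinduced from $S\rtimes W$, so this is the multiplicity of $\mu$ in $\Tor_i^S(k,L_c(\lambda))$. The last assertion follows from the isomorphism $H_c\cong H_{-c}$ given by $w\mapsto\det(w)w$.
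\end{proof}

\begin{theorem}\label{generic}
Let $p\ge7$ and $c\notin\mathbb F_p$. Place lowest weights in degree $0$, and let $q$ denote the shift of degree by $p$. Then
\begin{align*}
L(a)&=(1-q^2)(1-q^6)(1-q^{10})M(a),\\
L(f)&=(1-q^2)^2(1-q^6)M(f),\\
L(b)&=(1-q^2)\bigl((1+q^8)M(b)-(q^2+q^6)M(\beta)\bigr),\\
L(\beta)&=(1-q^2)\bigl((1-q^2+q^4)M(\beta)-q^2M(b)\bigr),\\
L(g)&=(1+q^4+q^6+q^8)M(g)-(q+q^3+q^5+q^9)M(g').
\end{align*}
The dimensions are $120p^3$, $120p^3$, $72p^3$, $24p^3$ and $60p^3$. The same formulas hold with every $\sigma$ replaced by $\sigma'$.
\end{theorem}

This is proved in Section 12.

\begin{corollary}\label{zero}
Over $\mathbb C$, let $c=r/d>0$ be a reduced fraction with $d\in\{2,3,5,6,10\}$. Name the representations using a large prime $p\equiv r\pmod d$ and $m=(p-r)/d$. The minimal free resolutions of the $L_c(\tau)$ are obtained from the tables of the alcove with right endpoint $1/d$, by keeping the labels whose height at $1/d$ equals that of $T_0$.
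\end{corollary}

\begin{proof}
We have $c\equiv-m$ modulo $p$, and $m/p$ tends to $1/d$ from below. In any fixed range of degrees above the lowest one, the ranks of the contravariant form and of the Koszul differentials are preserved by reduction modulo large primes. The labels that stay at bounded distance from $T_0$ are the stated ones.
\end{proof}

For example, $L_{r/2}(\mathbf1_+)$ has $\Tor_1=\mathbf3_-+\widetilde{\mathbf3}_-+\mathbf5_-$, $\Tor_2=\mathbf3_++\widetilde{\mathbf3}_++\mathbf5_+$ and $\Tor_3=\mathbf1_-$. Alternating sums give the formulas of \cite[Theorem 3.1]{BP}.

\section{Several techniques}

\subsection{A commutative model}
Let $\cA=k[x_1,x_2,x_3,y_1,y_2,y_3]\rtimes W$, where the $x_i$ and the $y_i$ each span a copy of $b$. In this model $S$ means $k[x]$. Applying an outer automorphism of $W$ if necessary, we may take $b=\mathbf3_-$. The variables span $b\otimes U$, where $U$ is the standard representation of $SL_2$, so $SL_2$ acts on $\cA$.

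Besides the degree, $\cA$ has a grading by \emph{weight}, in which all six variables have weight one. The shift $\wt1$ raises weights by one. Morphisms preserve the degree unless we say otherwise. Our objects carry weight gradings, so their $\Ext$ groups are graded by weight. We omit weight shifts where they play no role.

Let $\cD$ be the bounded derived category of graded $\cA$-modules finitely generated over $S$. Let $\cQ$ be the quotient of this module category by the modules with support of dimension at most one. We write $\overline X$ for the image of $X\in\cD$ in $D^b(\cQ)$. The label $\sigma_j$ also denotes the free module $S\otimes\sigma$ generated in degree $j$, with $y=0$. Taking reflexive hulls shows that the torsion-free objects of rank one in $\cQ$ are the $a_j$ and $a'_j$.

Free modules generate the Grothendieck group. There are additive functions on $\cQ$ with
$$\rk\sigma_j=\dim\sigma,\qquad\delta(\sigma_j)=j\dim\sigma,\qquad\rho(\sigma_j)=\chi_\sigma(s),$$
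where $s$ is a reflection. For a torsion-free object, $\rho$ is the trace of $s$ on the fibre at a general point of its mirror. For a torsion object, $-\delta$ is its multiplicity, and $|\rho|$ is at most twice its multiplicity along one of the $15$ mirrors. Hence for $|u|<1/2$ the function $\delta+15u\rho$ is negative on nonzero torsion objects. We call $(\delta+15u\rho)/\rk$ the \emph{slope} at $u$. The slope of $\sigma_j$ is its height.

For $X\in\cD$ let $\Psi X$ be the local cohomology $R\Gamma_{(x)}X\wt3[3]$, twisted by $x\mapsto y$, $y\mapsto-x$, with the degree reversed. By graded local duality $\Psi$ is fully faithful. It takes the free module $\lambda^\vee$ to the module coinduced from the label $\lambda$. If $X$ is $SL_2$-equivariant with finite dimensional cohomology, then
\begin{equation}\label{psi}\Psi X\cong X\wt3[3].\end{equation}

\subsection{The inductive statement}\label{statement}
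Statement $P(\nu)$ asserts that $\cD$ has generators $\Delta(\lambda)$, indexed by all labels compatibly with degree shifts, with the following properties. Put $\nabla(\lambda)=\Psi\Delta(\lambda^\vee)$.
\begin{enumerate}
\item[(i)] $\RHom(\Delta(\lambda),\Delta(\lambda))=k$. If $\lambda\ne\mu$ and $|\lambda|_u\le|\mu|_u$ for some $u$ in alcove $\nu$, then $\RHom(\Delta(\lambda),\Delta(\mu))=0$. The complex $\RHom(\Delta(\lambda),\nabla(\mu))$ is $k$, in weight zero, for $\lambda=\mu$, and is zero otherwise.
\item[(ii)] Forgetting weights, $\Delta(\lambda)$ has the class of the free module $\lambda$, and $\overline\Delta(\lambda)$ is a torsion-free object of $\cQ$. The map $\Ext^i(\Delta(\lambda),\Delta(\mu))\to\Ext^i_\cQ(\overline\Delta(\lambda),\overline\Delta(\mu))$ is bijective for $i\le0$ and injective for $i=1$.
\item[(iii)] For each entry $\lambda\mid T_1$ of alcove $\nu$ there is an $SL_2$-equivariant object $L(\lambda)$ with finite dimensional cohomology which is an iterated extension of the $\Delta(\mu)\wt i[i]$, $\mu\in T_i$.
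\end{enumerate}
We define $L(\lambda)$ for the remaining labels by shifting the degree.

Statement $P(0)$ holds for the free modules. Indeed, a free module admits no $\Hom$ or $\Ext^1$ from a module of dimension at most one, which gives (ii). The Koszul resolution of $L(\sigma_0)=\sigma$ gives (iii).

We use the following standard fact \cite[Section 2]{B}, \cite[Section 3.3]{BGS}. If a finite exceptional collection in such a derived category and its dual collection have no negative $\Ext$ groups, then they are the standard and costandard objects of a highest weight category, whose bounded derived category is the category they generate.

Assume $P(\nu)$, and let $I$ be the set of labels with heights in a bounded interval. By (i), each object of $\cD$ has a canonical component in the category generated by the $\Delta(\lambda)$, $\lambda\in I$. The $\nabla(\lambda)$ agree with objects of $\cD$ up to complexes living in arbitrarily high degrees. So the dual collection for $I$ has the same $\Ext$ groups as the $\nabla(\lambda)$, $\lambda\in I$. By (ii) we get a highest weight category $\cC_I$. Assertions about subobjects and composition factors refer to $\cC_I$ for large $I$.

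By \eqref{psi} and the symmetry of the tables, $L(\lambda)$ is also an iterated extension of the $\nabla(\mu)\wt{-i}[-i]$, $\mu\in T_i$. So it lies in the heart. It receives a nonzero map from no standard object but $\Delta(\lambda)$, and maps to no costandard object but $\nabla(\lambda)$, and these maps are unique up to scalars. Hence it is simple. Moreover $\Ext^i(L,L')$ is concentrated in weight $i$, and
\begin{equation}\label{ext}
\dim\Ext^i(L,L')=\sum_{s+t=i}\sum_\mu[T_s:\mu][T'_t:\mu].
\end{equation}
Thus $\cC_I$ is Koszul, and the first nontrivial layer of $\Delta(\lambda)$ or $\nabla(\lambda)$ is $\bigoplus_{\mu\in T_1}L(\mu)$. In particular
\begin{equation}\label{homone}
\dim\{\text{weight-preserving maps }\Delta(\mu)\wt1\to\Delta(\lambda)\}\le[T_1:\mu].
\end{equation}

\subsection{The category on a wall}
The \emph{lines} $(\lambda_0,\dots,\lambda_n)$ of a wall are the degree shifts of the following sequences.
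$$\begin{array}{|c|c|c|c|}\hline
\text{wall}&n&\text{lines}&\text{special rows}\\\hline
1/10&3&(a_0,b_1,b'_2,a'_3)&\row A\\
1/6&3&(a_0,f_2,f'_3,a'_5)&\row B\\
1/5&2&(a_0,g'_3,\beta'_4),\ (\beta_0,g_1,a'_4)&\row I,\row E\\
3/10&3&(a_0,\beta_3,\beta'_6,a'_9)&\row H\\
1/3&2&(a_0,f_4,g'_5),\ (g_0,f'_1,a'_5)&\row G,\row B\\
2/5&2&(a_0,g_6,b'_8),\ (b_0,g'_2,a'_8)&\row J,\row C\\\hline
\end{array}$$
Inspection of the list shows two things. Inside an alcove, every label of $T_1,T_2,T_3$ is strictly higher than $T_0$. At the wall on its right, equality occurs only when $T_0=\{\lambda_l\}$ is on a line, and then exactly for one copy of $\lambda_{l+i}$ in $T_i$, for $1\le i\le n-l$.

Assume $P(\nu)$ with $\nu<6$, and measure heights at this wall. The category formed by the labels of one height then splits into one block for each line and a simple block for each other label. Write $\ell_l,\Delta_l,\nabla_l,P_l$ for the simple, standard, costandard and projective objects of the block of a line. By the tables, $\Delta_l$ has factors $\ell_l$ and $\ell_{l+1}\wt1$, where $\ell_{n+1}=0$, and dually for $\nabla_l$.

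For $l\ge1$ the object $P_l$ is injective. To see this, note that $\Psi$ is an equivalence onto the derived category of the dual line, taking $\Delta_l$ to $\nabla_{n-l}$. It takes $P_l$, the nonsplit extension of $\Delta_l$ by $\Delta_{l-1}$, to the injective hull of $\ell_{n-l+1}$. So $\Hom(\Delta_{l+1},P_l)=0$, the socle of $P_l$ is $\ell_l$, and comparing lengths proves the claim. The block is therefore the usual highest weight cover of a Brauer line algebra. We have $P_0=\Delta_0$, $\nabla_n=\Delta_n$, and exact sequences
\begin{equation}\label{seq}
0\to\Delta_{l-1}\to P_l\to\Delta_l\to0,\qquad0\to\nabla_l\to P_l\to\nabla_{l-1}\to0.
\end{equation}
Also $\Ext^*(\ell_0,\ell_0)=k[h]/(h^{n+1})$ with $h\in\Ext^2$, and the Serre functor takes $\ell_0$ to $\ell_0[2n]$.

Call a complex $R$ on a line \emph{pure} if it is an iterated extension of objects $\Delta_l\wt i[i]$. Put $E(R)=\Ext^*(R,\ell_0)$. Each term $\Delta_l\wt i[i]$ contributes one dimension to $E^{i+l}(R)$.

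\begin{lemma}\label{pure}
The functor $E$ is faithful on weight-preserving maps of pure objects. If $E(R)$ lives in degrees of one parity and $h$ vanishes on $E^i(R)$, with $i$ of that parity, then $R=R'\oplus R''$ with $E(R')=E^{\le i}(R)$.
\end{lemma}

\begin{proof}
Pure objects are linear complexes of projectives. By Koszul duality \cite{BGS}, the functor $R\mapsto\Ext^*(R,\bigoplus\ell_l)$ to modules over the Yoneda algebra is fully faithful on them. The map $\Ext^*(R,\ell_{l+1})\to\Ext^{*+1}(R,\ell_l)$ defined by $\nabla_l$ is injective for weight reasons. So this module is $E(R)$ with a graded flag, and the generators of the algebra act by inclusions and by $h$. Both assertions follow.
\end{proof}

Call the simple objects $K=L(\lambda_0)$ \emph{special}. For each line, let $Z$ be the object corresponding to $\ell_0$ in the category generated by the $\Delta(\lambda_l)$. Define $Z^*$ likewise using the $\nabla(\lambda_l)$. The functor $\Psi$ takes $Z$ to $Z^*[n]$ on the dual line. If $n=3$, then $K=Z=Z^*$. If $n=2$, the table of $K$ meets two lines: its own, and the line of the other type whose height is larger by one, which we mark by $+$. The lower component is $\ell_0$, and \eqref{psi} determines the upper one. This gives triangles
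\begin{equation}\label{tri}
Z_+\wt1\to Z\to K,\qquad K\to Z^*\to Z_+^*\wt{-1}.
\end{equation}

\begin{lemma}\label{Zzero}
$\overline Z=0$. Consequently $\Ext^i(Z,\Delta(\mu))=0$ for $i\le1$.
\end{lemma}

\begin{proof}
For $n=3$ the cohomology of $Z$ is finite dimensional. For $n=2$, \eqref{tri} shows that $\overline Z$ is isomorphic to its shift in degree by $2$. So the cohomology of $\overline\Delta_2\to\overline\Delta_1\to\overline\Delta_0$ is torsion, and the first map is injective. Since $\delta(Z)=0$, it suffices that one of the other two cohomology objects vanish.

If $\overline\Delta_0$ has rank one, the image of the second map is a standard object of rank one. By (i) and (ii) its height is that of the line, so it is all of $\overline\Delta_0$. Otherwise $\overline\Delta_2$ has rank one, and the same argument applies to the kernel of the second map. The last assertion follows from (ii) and the resolution of $Z$ by the $\Delta_l$.
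\end{proof}

\subsection{Crossing a wall}
For an equivariant simple object $L$ put $\cE=\bigoplus_K\cE_K$, where $\cE_K=\Ext^*(L,K)$ and $K$ runs over the special objects of all lines. This is a finite dimensional $SL_2$-module. By \eqref{ext} and the list, its $SL_2$-weights are at most $6$, so it is semisimple. By \eqref{ext} and $SL_2$-symmetry, $\dim\cE^i_K=\dim\cE_K^{6-i}$.

Let $R$ be the component of $L$ on the line of $K$. It is pure. If $n=3$, then $\cE_K=E(R)$. If $n=2$, then \eqref{tri} and weights give exact sequences
\begin{equation}\label{short}
0\to E^{i-1}(R_+)\to\cE^i_K\to E^i(R)\to0.
\end{equation}
In either case we lift $h$ to $\Ext^2(K,K)$. The lift is $SL_2$-invariant, since by \eqref{ext} there is no $\Ext^2$ from $K$ to its other degree shifts.

\begin{lemma}\label{free}
Let $n=2$. Then $\cE$ is a free module over $\Lambda U$, with $U$ acting through $\Ext^1$ between special objects. Put $\cE'=\cE/U\cE$. Then $\dim E^i(R_+)=\dim\cE'^{\,i}_{K_+}+\dim\cE'^{\,i-1}_K$. If no line below that of $K$ meets the table of $L$, then $\cE'_K=E(R)$.
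\end{lemma}

\begin{proof}
By \eqref{ext}, the $\Ext^1$ between the two special rows, summed over degree shifts, is $U$ in each direction. One weight vector $\eta\in U$ acts as the composite $\cE_{K_+}\to E(R_+)\to\cE_K$ from \eqref{short}. Its kernel therefore equals its image. By equivariance the same holds for every nonzero element of $U$. So $\Lambda U$ acts, and a finite graded module over an exterior algebra on which all nonzero linear forms act exactly is free \cite{AAH}. The other assertions follow from $\cE/\eta\cE=\bigoplus E(R)$.
\end{proof}

Consider the following condition on a wall.
\begin{itemize}
\item[(L)] For every nonspecial $L$: if $n=3$, then $h:\cE^i\to\cE^{i+2}$ is injective for $i=1$, bijective for $i=2$ and surjective for $i=3$; if $n=2$, then $h:\cE^1\to\cE'^{\,3}$ is injective.
\end{itemize}
In the last case the map is then bijective, since $\dim\cE'^{\,3}_K=\dim\cE_K^5=\dim\cE_K^1$.

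\begin{proposition}\label{cross}
Statement $P(\nu)$ and condition \textup{(L)} at the next wall imply $P(\nu+1)$.
\end{proposition}

\begin{proof}
On each line replace $\Delta_l$ by $\Delta'_l=\nabla_l\wt1$, regarded as an object of the subcategory of $\cD$ generated by the $\Delta_l$. Leave the other standard objects unchanged. The new collection is exceptional for $u$ just beyond the wall, where the order on each line is reversed. The equivalence $\Psi$ between dual lines preserves the relation of being dual collections. It thus takes the $\Delta'_l$ to the collection dual to the new one. This proves (i) near the wall.

\emph{Proof of} (ii). Let $C(X,Y)$ be the fibre of $\RHom(X,Y)\to\RHom_\cQ(\overline X,\overline Y)$. The assertion about $\Ext$ groups says that $C$ lies in cohomological degrees $\ge2$ on standard objects.

Let $X,Y$ be new standard objects. By \eqref{seq}, $Y$ is built from old objects $\Delta[-i]$ and objects $Z[-i]$, with $i\ge0$. Likewise $X$ is either off the lines or built from objects $\Delta_n[i]$ and $P_l[i]$, with $l\ge1$ and $i\ge0$. So $C(X,\Delta)$ lies in degrees $\ge2$, and $\RHom(X,Z^*)$ lies in degrees $\ge n$. By \eqref{tri} the latter bound holds for $\RHom(X,K)$. It then holds for $\RHom(X,Z)$, because $X$ has no morphisms to sufficiently high lines. By Lemma \ref{Zzero} this last complex is $C(X,Z)$. Hence $C(X,Y)$ lies in degrees $\ge2$.

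Finally, $\Delta'_l$ has the same factors as $\Delta_l$, and $\overline\ell_l\subset\overline\Delta_{l-1}$ is torsion-free for $l\ge1$.

\emph{Proof of} (iii). Replace each special $K$ by $K\wt{n+1}[n]$. The costandard resolution of $\ell_0$ shows that its table is reversed on each line.

Let $L$ be nonspecial. Choose $SL_2$-stable spaces of generators of $\cE$ as follows. For $n=3$ take $\cE^1$, $\cE^2$ and a complement to $h\cE^1$ in $\cE^3$. For $n=2$ take $\cE^1$ and a complement to $U\cE^1$ in $\cE^2$. They define a map $L\to G$, with $G$ a sum of objects $K\wt i[i]$. This map lifts to the equivariant derived category, because in each weight only one $\Ext$ group is nonzero. By (L), the map $\Ext^*(G,K)\to\Ext^*(L,K)$ is surjective for every $K$. Let $L'$ be the fibre of $L\to G$.

On each line we get a triangle $R'\to R\to R_G$ with $E(R_G)\to E(R)$ surjective. Put $e_i=\dim E^i(R)$. Then
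$$R_G=(\ell_0\wt1[1])^{e_1}\oplus(\ell_0\wt2[2])^{e_2}\oplus(\ell_0\wt3[3])^{e_3-e_1},$$
by Lemma \ref{free} in the case $n=2$.

Consider weight-preserving maps out of $\Delta_l\wt w[i]$. Nonzero maps to $R$ require $w-i\in\{0,1\}$, and nonzero maps to $R_G$ require $w=i$. For $w=i$, composition with $R\to R_G$ is injective by Lemma \ref{pure}. So nonzero maps to $R'$ require $w=i+1$. This says that $R'$ is an iterated extension of objects $\Delta'_l\wt i[i]$.

The table of $L'$ is now determined by its class. Let $A_l(v)=\sum_i[T_i:\lambda_l]v^i$, and define $A'_l$ likewise for $L'$. With $v$ standing for $\wt1[1]$, we have $\Delta_l=\ell_l-v\ell_{l+1}$ and $\Delta'_l=\ell_{l+1}-v\ell_l$. Therefore $\sum_ie_iv^i=\sum_lv^lA_l$ and
\begin{equation}\label{rule}
vA'_0=e_1v+e_2v^2+(e_3-e_1)v^3-A_0,\qquad vA'_l=A'_{l-1}+vA_{l-1}-A_l.
\end{equation}
Labels off the lines do not change. The list in Section 3 is the result of applying \eqref{rule} successively. For example, for row $\row F$ at $1/3$ the line $(g_0,f'_1,a'_5)$ has $A=(v,0,2v)$, and $A'=(v^2,2v,0)$.

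The new tables determine the composition factors of the new standard and costandard objects. By the inequalities on heights, these are triangular for every $u$ in the new alcove. So (i) holds throughout it.
\end{proof}

\subsection{The standard objects in $\cQ$}
The \emph{level} of a homogeneous element is its weight minus its degree. The $x_i$ preserve the level and the $y_i$ raise it by two. So $\overline\Delta(\lambda)$ is a direct sum of $S$-modules of fixed level, its \emph{pieces}. It is indecomposable by (ii), so $y$ acts nontrivially between consecutive pieces.

At a wall, $\overline\Delta'_l$ is an extension of $\overline\ell_{l+1}$ by $\overline\ell_l\wt1$, where $\overline\ell_0=0$, $\overline\ell_1=\overline\Delta_0\wt{-1}$ and $\overline\ell_n=\overline\Delta_n$. Write $\Omega$, $\Theta$, $\widetilde\Omega$ for degree shifts of $\overline\ell_2$ at the walls $1/10$, $1/6$, $3/10$. They have ranks $2,4,2$, and $\rho=0$, $y=0$. In alcove $\nu$ the objects $\overline\Delta(a_0)$ and $\overline\Delta(a'_0)$ are free, of levels $-\nu$ and $\nu$. The others are free of level $0$ until they appear in the following table, which lists pieces in order of increasing level.
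$$\begin{array}{|c|c|c|c|}\hline
\text{label}&\text{alcoves}&\text{pieces}&\text{lowest level}\\\hline
b_0&1\text{--}5;\ 6&(\Omega;\,a_{-1})&-1;\ -2\\
b'_0&1\text{--}5;\ 6&(a'_1;\,\Omega)&-1;\ 0\\
\beta_0&3&(\beta_0)&-1\\
\beta'_0&3&(\beta'_0)&1\\
\beta_0&4\text{--}6&(\widetilde\Omega;\,a_{-3})&-2\\
\beta'_0&4\text{--}6&(a'_3;\,\widetilde\Omega)&0\\
f_0&2\text{--}4&(\Theta;\,a_{-2})&-1\\
f'_0&2\text{--}4&(a'_2;\,\Theta)&-1\\
f_0&5,6&(\beta'_2;\,a_{-2},a_{-4})&-2\\
f'_0&5,6&(a'_2,a'_4;\,\beta_{-2})&0\\
g_0&3,4;\ 5&(a'_3;\,\beta_{-1})&-1;\ -2\\
g'_0&3,4;\ 5&(\beta'_1;\,a_{-3})&-1;\ 0\\
g_0&6&(a'_3;\,\Omega;\,a_{-6})&-3\\
g'_0&6&(a'_6;\,\Omega;\,a_{-3})&-1\\\hline
\end{array}$$
A piece with two names is an extension of those free modules. For a label $\sigma_j$ in $T_i$, add $i-j$ to the levels.

\begin{lemma}\label{theta}
Let $\Theta=\ker(f_0\to a_{-2})=\mathrm{im}(f'_1\to f_0)$. Every nonzero map $\beta'_2\to\Theta$ in $\cQ$ is injective with cokernel $a_{-4}$, and such a map exists. In alcoves $2$--$4$ its image in $\overline\Delta(f_0)$ is not killed by $y$.
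\end{lemma}

\begin{proof}
A map exists because $\beta'$ occurs in $S^2\otimes f$ but not in $S^4$. Subobjects of $f_0$ have $\delta\ge0$, whereas torsion-free quotients of $\beta'_2$ of rank one have $\delta\le-1$. So the image does not have rank one.

If the image has rank two, the kernel has $\delta\le6$, and so is $a'_5$. The determinant of the image then gives a nonzero map $a'_1\to S\otimes\Lambda^2f$ with decomposable values. Up to a scalar, the only such linear covariant is the action of infinitesimal rotations on harmonic quadrics. Its general value has rank four, a contradiction.

So the map is injective. The torsion in its cokernel has multiplicity $e\le6$, and so does not lie on the mirrors. The torsion-free quotient is $a_{e-4}$. It is a quotient of $f'_1$, and $f'$ first occurs in $S^5$, so $e=0$. If $y$ killed the image, it would factor through $a_{-4}$. It would then vanish, because it lowers degrees and takes values in $a_{-2}$.
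\end{proof}

\subsection{Criteria for condition (L)}\label{criteria}
Whenever $\cE^1\ne0$ for a nonspecial $L$, formula \eqref{ext} and the list show that it is irreducible, of dimension one or two. So the conditions on $\cE^1$, and on $\cE^5\cong\cE^1$, can be tested on one line. The same holds for $\cE^2$ when it is irreducible. If $T_0=\{\lambda_l\}$ with $l\ge1$, the lowest component is $\ell_l$, and $E(\ell_l)$ is a cyclic $k[h]$-module. Hence the conditions on $\cE^1$ and $\cE^5$ hold when $T_0=\{\lambda_1\}$.

For a component $R$ of $L$, write $L_<$ for the part of $L$ formed by the lower labels. Since there are no negative $\Ext$ groups from standard objects to $L$, we have the following.
\begin{itemize}
\item[(M)] For $i>0$, a nonzero map $\Delta(\mu)[i]\to R$, with $\mu$ a label of $R$, has nonzero composite with $R\to L_<[1]$.
\end{itemize}
This also holds for the component at a single label, in the order of the alcove.

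For $n=2$ let $\gamma:Z\to\Delta_2[2]$ be the class of the standard resolution of $\ell_0$. Up to shift, $\Psi\gamma$ is the inclusion $Z^*\to\nabla(\lambda_0)$ of the dual line.

\begin{lemma}\label{gamma}
Let $n=2$. Suppose that the labels of $L$ on a line are one $\lambda_0$ and some copies of $\lambda_2$, all in $T_1$, and that $\Ext^1(Z,L_<)=0$. Let $0\ne\xi\in\cE_K^1$. If $h\xi\in U\cE$, there is a nonzero map $\phi:\Delta_2\wt1\to L_<$ with $\phi\gamma=0$.
\end{lemma}

\begin{proof}
By \eqref{ext} there is a nonzero $\zeta\in\Ext^1(K,L)$. It remains nonzero on $Z$, and by hypothesis its component $\zeta_R\in\Ext^1(\ell_0,R)$ is nonzero. We have $R=F[1]$, with $F$ an extension of copies of $\Delta_2$ by $\Delta_0$. By Serre duality $\Ext^{\le3}(\ell_0,\Delta_0)=0$. So $\zeta_R$ is the unique lift of $\gamma$ for one copy of $\Delta_2$ in $F/\Delta_0$. Let $F'\subset F$ be the preimage of this copy.

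Suppose $F'$ is nonsplit. By Lemma \ref{pure}, $h\xi$ spans $E^3(F'[1])$, so Serre duality gives $h\xi\zeta_R\ne0$ in $\Ext^4(\ell_0,\ell_0)$. But $h\xi\zeta$ is a multiple of $U$, and such multiples vanish on the lowest line of $K$ by Lemma \ref{free}. So $F'$ splits. By (M) the splitting gives a nonzero $\phi$, and $\phi\gamma=0$ because $\zeta_R$ lifts to $L$.
\end{proof}

\section{Equivalences of categories}

\subsection{The case $c=0$}\label{cartier}
Here $H_0$ is the semidirect product of $W$ and the Weyl algebra $D$, which is Azumaya over $k[x^p,y^p]$. We have $D/(x^p,y^p)=\mathrm{End}(k[x]/(x^p))$. The projection onto constants lifts to a $W$-invariant idempotent of degree zero in the graded completion of $D$. Multiplication by it is a Morita equivalence with $k[x^p,y^p]\rtimes W=\cA$, which preserves supports.

After dividing degrees by $p$, this identifies $\cD$ with the derived category of the summand of $\cO_0$ containing the labels. The modules $M_0(\lambda)$ become the free modules $\lambda$.

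\subsection{Shifting the parameter}
Let $\cR$ be a complete discrete valuation ring of characteristic zero with residue field $k$, and let $\epsilon\notin\mathbb Q$ lie in its maximal ideal. Let $\cO^m_\cR$ be the graded category $\cO$ over $\cR$ with parameter $\epsilon-m$. Over the fraction field it is semisimple, and its simple objects are the standard modules \cite{GGOR}. Call a module \emph{small} if it is $\cR$-torsion and its support has dimension at most one. Let $\cQ_\cR^m$ be the quotient by small modules.

\begin{lemma}\label{shift}
For $0\le m<p/2$ there are $\cR$-linear equivalences $\cQ^m_\cR\cong\cQ^0_\cR$. Over the fraction field they match the standard modules with the same label, read as in Theorem \ref{main}.
\end{lemma}

\begin{proof}
Let $e_+$ and $e_-$ be the trivial and sign idempotents. In characteristic zero, conjugation by $\prod\alpha_s$ in $D(\h^{\rm reg})\rtimes W$ identifies $e_+H_{c-1}e_+$ with $e_-H_ce_-$, preserving invariant polynomials and the Euler element \cite{BEG}, \cite[Section 5]{BCh}. The Dunkl embedding stays injective over $k$. So $H_c$ over $\cR$ is saturated in its localization, and the identification holds over $\cR$.

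Suppose that a module over $k$ is killed by $e_\pm$ and is not small. Every top-dimensional component of its support has nontrivial inertia, so is the mirror of a reflection $s$. At the generic point of that mirror $s$ acts by $\mp1$, and hence $\alpha_s$ acts by zero. Project the relation for $[\alpha_s^\vee,\alpha_s]$ to this summand of the localized module. The other reflections preserving the mirror have roots orthogonal to $\alpha_s$, so we get $1\pm2c=0$.

This does not happen in the steps from $c=0$ to $c=-m$. All modules killed by the idempotents used are therefore small, and the equivalences follow.

Over the fraction field, the equivalence for one step takes standard modules to standard modules. The Euler element shows that it preserves $\kappa$. Comparing the Hilbert series of anti-invariants and invariants, by the table in Section 2, shows that it raises the degree by $\kappa_\sigma$, exchanges $\mathbf4_+$ and $\mathbf4_-$, and fixes the other types.
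\end{proof}

\subsection{Stability}
A torsion-free object of $\cQ$ is \emph{semistable} at $u$ if no subobject has smaller slope. It is \emph{stable} if every proper nonzero subobject has larger slope.

\begin{lemma}\label{stable}
Under Lemma \ref{shift}, the module $M_{-m}(\lambda)$ over $k$ gives an object of $\cQ$ which is stable at $u=m/p$, of slope $|\lambda|_u$.
\end{lemma}

\begin{proof}
Reductions of two lattices in the same object have the same class. So $M_{-m}(\lambda)$ and $M_0(\lambda)$ have the same class in $\cQ$, and these classes generate. Hence $p(\delta+15u\rho)$ is the ordinary degree of an $H_{-m}$-module over $\mathrm S\h^*$, normalized to be the sum of the degrees of the generators on free modules.

Take a subobject of $\mathrm S\h^*\otimes\sigma$ whose slope is not larger. Its Pl\"ucker coordinates are constant, so it is generated by a subspace of $\sigma$. That subspace is $W$-stable, so it is $\sigma$.
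\end{proof}

\begin{lemma}\label{semistable}
Assume all six walls have been crossed. Then $\overline\Delta(\lambda)$ is semistable at every $u<1/2$ in the closure of its alcove.
\end{lemma}

\begin{proof}
Torsion-free objects of rank one are standard. By (i) and (ii), no subobject or quotient of rank one destabilizes. This settles ranks at most three.

A fixed object is semistable on an interval of values of $u$, and free modules are semistable at $0$. At a wall, if the old standard objects of a line are semistable, then so are the images $\overline\ell_l$ and the new standard objects. For $n=2$ the middle object is an extension of the two outer ones. This settles $g,g'$ on $[0,2/5]$, and then $f,f'$ at $1/3$. Three cases remain: the free modules $f,f'$ at $1/6$; the types $f,f'$ for $u>1/3$; and the types $g,g'$ for $u>2/5$. Take $j=0$. In each case the object is semistable at a smaller value of $u$.

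Suppose it is unstable. Then its first or last Harder--Narasimhan factor has rank two. The duality $\Hom_S(-,S\otimes\det)$ exchanges the descriptions by pieces for $\sigma$ and $\sigma'$. So we may assume that the first factor $N$ has rank two. It is graded by levels, and $\rho(N)/2<\chi_\sigma(s)/\dim\sigma$.

If $\rho(N)=0$, then $\sigma=f$ and $\det N=a'_{\delta(N)}$. The action of $-1\in W$ shows that $\delta(N)$ is odd. Semistability at $0$ gives $\delta(N)\ge1$, and semistability at $1/3$ gives $\delta(N)\ge3$. In the respective cases $\delta(N)/2\ge3u$, so $N$ does not destabilize.

Thus $\rho(N)=-2$. If $N$ had two pieces, they would be of type $a'$. One of least degree would be a destabilizing subobject of rank one, since $y$ lowers degrees. So $N$ lies in a single piece and is killed by $y$. That piece must have $\rk-\rho\ge4$. We go through the cases.
\begin{itemize}
\item For $g,g'$ in alcove $6$ there is no such piece.
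\item For $f'$ in alcoves $5,6$, $N$ would be the whole lowest piece, which is not killed by $y$.
\item For $f$ in alcoves $5,6$, we get $N\subset\beta'_2$ with quotient $a_i$, $i\le-6$. Then $y$ factors through $a_i$ and vanishes for degree reasons, which is impossible.
\item For the free module $f'_0$, the map $\det N=a_{\delta(N)}\to S\otimes\Lambda^2f$ forces $\delta(N)\ge4$. At $1/6$ the slope of $N$ is then at least $-1/2=|f'_0|$.
\item The free module $f_0$ has a filtration with factors $\beta'_2,a_{-4},a_{-2}$, by Lemma \ref{theta}. If $N\subset\beta'_2$, its determinant gives $\delta(N)\ge12$. Otherwise $N$ has an image $a'_i$ in $a_{-4}$ or $a_{-2}$, and $\delta(N)\ge i\ge11$. So $N$ does not destabilize at $1/6$.\qedhere
\end{itemize}
\end{proof}

\subsection{Comparison}

\begin{theorem}\label{equiv}
Assume all six walls have been crossed. Let $0\le m<p/2$ and $u=m/p$. For each bounded interval of heights, $\cC_I$ is equivalent to the corresponding highest weight subquotient of $\cO_{-m}$, with $\Delta(\lambda)$ going to $M_{-m}(\lambda)$.
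\end{theorem}

\begin{proof}
The objects $\Delta(\lambda)$ arise from the $M_0(\lambda)$ by mutations. The same mutations over $\cR$ give lifts $\widetilde\Delta(\lambda)\in D^b(\cO^0_\cR)$, the necessary vanishing being lifted by Nakayama's lemma. Over the fraction field the mutations do nothing. By (ii) and Nakayama's lemma, the image of $\widetilde\Delta(\lambda)$ in $D^b(\cQ_\cR^0)$ is an $\cR$-flat object of $\cQ^0_\cR$.

By Lemma \ref{shift}, this image and the image of the standard module $\widetilde M(\lambda)\in\cO_\cR^m$ are lattices in the same object. Scale a map from the first to the second so that its reduction is nonzero. The reduction goes from a semistable object to a stable one of the same slope and rank, so it is an isomorphism. The two lattices are therefore isomorphic.

Next we argue as in \cite[Section 4.2]{R}. For either family, consider the fibre $C$ of the map from $\RHom$ over $\cR$ to $\RHom$ in the quotient category. Its cohomology is $\cR$-torsion. Its derived reduction lies in degrees $\ge2$, by (ii) for the $\widetilde\Delta$ and by freeness for the $\widetilde M$. So $C$ lies in degrees $\ge3$, and passing to the quotient preserves both $\Hom$ and $\Ext^1$. Hence the extension closures of the two families are equivalent exact categories.

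On either side, successive universal extensions give a lift of a projective generator for $I$. Indeed, at each step the relevant $\RHom$ over $k$ lies in degrees $0,1$, so $\Ext^1$ commutes with reduction. The two lifts correspond under the equivalence. Reducing their endomorphism algebras proves the theorem.
\end{proof}

\section{Calculations for $u=1/10$}

In this section and the next five we verify (L), assuming $P(\nu)$ for the alcove to the left of the wall.

Let $\Lambda$ be the exterior algebra dual to $k[x,y]$, with generators $\psi_i,\bar\psi_i$ taken in an orthonormal basis. Put $\omega=\sum\psi_i\bar\psi_i$. For representations $\tau,\sigma$ of $W$, and summing over degree shifts, $\Ext^*_\cA(\tau,\sigma)=\Hom_W(\tau,\Lambda\otimes\sigma)$.

The special object is the trivial module. So $\cE=\Hom_W(\tau,\Lambda)$, and we may take $h=\omega$. For $p>3$ the maps $\omega^2:\Lambda^1\to\Lambda^5$ and $\omega:\Lambda^2\to\Lambda^4$ are bijective. This proves (L).

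\section{Calculations for $u=1/6$}

The rows with $\cE^1\ne0$ are $\row C$ and $\row I$, and $\row I$ is covered by Section \ref{criteria}. The rows with $\cE^2\ne0$ are $\row D,\row E,\row H,\row J$. The five rows $\row C,\row D,\row E,\row H,\row J$ come from $\tau=b',a',\beta,g',f'$ in alcove $0$. Let $i=1$ for the first and $i=2$ for the others. Then $\dim\cE^i=2,3,1,1,4$, and these are also the dimensions of $\Hom_W(\tau,\Lambda^i\otimes b)$.

The special object $K$ is defined by a triangle $K\xrightarrow{\pi}b\xrightarrow{\xi}U\otimes a[1]$, where $a,b$ denote the simple $\cA$-modules and $\xi$ has components $(\psi_i)$ and $(\bar\psi_i)$. The matrix
$$\theta_{ij}=\omega\delta_{ij}+\psi_i\bar\psi_j+\psi_j\bar\psi_i$$
is an element of $\Ext^2(b,b)$ with $\xi\theta=0$. So $\theta=\pi\theta_1$ for some $\theta_1$, and $\theta_1\pi\in\Ext^2(K,K)$ is a multiple of $h$.

Let $L\xrightarrow{\pi'}\tau\to G$ be the triangle defining $L$, and let $\alpha\in\Ext^i(\tau,b)$. Since $\xi\alpha$ factors through $G$, we have $\alpha\pi'=\pi\alpha'$ for some $\alpha'\in\cE^i$. If $h^r\alpha'=0$, then $\theta_1\theta^{r-1}\alpha$ factors through $G$. Now $\xi$ is injective on $\Ext^*(a,b)$, which is spanned by the $\omega^j\psi$ and $\omega^j\bar\psi$ with $j\le2$. So $\pi$ kills all maps from $G$ to shifts of $K$, and $\theta^r\alpha=0$. It therefore suffices to show that $\theta^{3-i}$ is injective on the $\tau$-part of $\Lambda^i\otimes b$.

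For $\tau=b'$ take $\alpha=(\psi_2,-\psi_1,0)$. The first component of $\theta^2\alpha$ is $5\psi_1\bar\psi_1\psi_3\bar\psi_3\psi_2\ne0$.

For $i=2$ consider the form $\sum\alpha_i\theta_{ij}\alpha'_j\in\Lambda^6$, and use $\Lambda^2=(\Lambda^2b\otimes\mathrm S^2U)\oplus\mathrm S^2b$. On the first summand, identify $\Lambda^2b\otimes b$ with $3\times3$ matrices. The form is
$$\operatorname{tr}(XY^t)+\operatorname{tr}X\operatorname{tr}Y+\operatorname{tr}(XY).$$
This is $5$ times the standard form on scalars, which give $a'$. It is twice the standard form on traceless symmetric matrices, which give $f'$.

On the second summand the types $\beta,g',f'$ consist of triples $(X_i)$ of traceless symmetric matrices with $\sum_i(X_i)_{il}=0$. The product in $\Lambda$ is the mixed discriminant, and the form is
$$-3\sum(X_i)_{jl}(Y_i)_{jl}+2\sum(X_i)_{jl}(Y_j)_{li}.$$
On totally symmetric tensors, which give $\beta+g'$, this is $-1$ times the standard form. On tensors with zero symmetrization, which give $f'$, it is $-4$ times the standard form. All these scalars are nonzero for $p\ge7$, and (L) follows.

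\section{Calculations for $u=1/5$}

The rows with $\cE^1\ne0$ are $\row G,\row H,\row J$. The first two are covered by Section \ref{criteria}.

For $\row J$ the lowest line carries $a_{-3},\beta'_1\in T_1$, and $L_<=\Delta(f_{-1})$. Suppose (L) fails. By Lemmas \ref{free} and \ref{pure} this component splits, and (M) gives a nonzero map $\Delta(\beta'_1)\wt1\to\Delta(f_{-1})$. By levels, its image in $\cQ$ lies in $\Theta$. The image is killed by $y$, which contradicts Lemma \ref{theta}.

\section{Calculations for $u=3/10$}

The rows with $\cE^1\ne0$ are $\row F,\row G$. Those with $\cE^2\ne0$ are $\row B,\row I,\row J$, and $\cE^2$ is irreducible in each. Rows $\row G$ and $\row I$ are covered by Section \ref{criteria}.

\emph{Row $\row F$.} The lowest line carries $a_{-4},\beta'_{2,2}\in T_1$ and $\beta_{-1},a'_5\in T_2$. The object $L_<$ is the cone of a map $\varphi:\Delta(g_0)\wt1\to\Delta(g'_{-1})$, which is nonzero by (M).

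If $hE^1=0$, then Lemma \ref{pure} and (M) give a nonzero map $\Delta(\beta_{-1})\wt1\to\Delta(g_0)$ killed by $\varphi$. In $\cQ$ it is the inclusion of the piece $\beta_{-1}$. So $\varphi$ factors through $a'_3$. This contradicts (i) and (ii), since $|a'_3|=-3/2<|g'_{-1}|$.

If $hE^3=0$, we likewise get a nonzero map $\Delta(a'_5)\wt1\to\Delta(g_0)$. By levels it lands in the piece $a'_3$. Its image is killed by $y$, which is impossible because this piece has rank one and $y$ is nonzero on it.

\emph{Row $\row B$.} The line carries $\beta_0\in T_1$ and $\beta'_3\in T_2$, and $L_<$ is the cone of a nonzero map $\varphi:\Delta(f'_2)\wt1\to\Delta(g_1)$. If $h=0$, we get a nonzero map $\Delta(\beta'_3)\wt1\to\Delta(f'_2)$ killed by $\varphi$. It lands in the piece $\Theta$, with cokernel $a_{-3}$ by Lemma \ref{theta}. So $\varphi$ induces a map from $a_{-3}$ to the piece $\beta_0$, and this vanishes for degree reasons. Then $\varphi$ factors through $a'_4$, which is impossible since $|a'_4|<|g_1|$.

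\emph{Row $\row J$.} The line carries the same two labels. Now $L_<$ is the cone of a map $F\wt1\to\Delta(f_{-1})$, where $F$ is an extension of $\Delta(f'_2)$ by $\Delta(g'_0)$.

The restriction to $\overline\Delta(g'_0)$ is nonzero by (M). Its components are $\beta'_1\to\Theta$ and $a_{-3}\to a_{-3}$. The first is nonzero, since otherwise the second would vanish on $y\beta'_1\ne0$. By Lemma \ref{theta} the second is then nonzero too. So $\overline\Delta(g'_0)$ embeds in $\overline\Delta(f_{-1})$, with cokernel $a_{-5}$. The induced map $\varphi:\overline\Delta(f'_2)\to a_{-5}$ is nonzero. Otherwise $F$ would have a summand $\Delta(f'_2)$ mapping to zero, contrary to (M).

If $h=0$, we again get a nonzero map from $\beta'_3$ to the piece $\Theta$ of $\overline\Delta(f'_2)$, killed by $\varphi$. By levels $\varphi$ kills the other piece. So the image of $\varphi$ is $a_{-3}$. This is impossible, since $|f'_2|=11/10<3/2=|a_{-3}|$.

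\section{Calculations for $u=1/3$}

The rows with $\cE^1\ne0$ are $\row A,\row E,\row F,\row I,\row J$. Rows $\row A$ and $\row J$ are covered by Section \ref{criteria}. For each of the others, suppose that (L) fails.

\emph{Row $\row I$.} The lowest line carries $a_{-4},g'_1\in T_1$. As in Section 8, we get a nonzero map $\Delta(g'_1)\wt1\to\Delta(\beta_{-1})$. Its components are $\beta'_2\to\widetilde\Omega$ and $a_{-2}\to a_{-4}$, and as above the first is nonzero. The space of maps of free modules $\beta'_2\to\beta_{-1}$ is one dimensional. So the first component is the surjection defining $\widetilde\Omega$, with kernel $a'_5$. Since $y\widetilde\Omega\ne0$, the second component is nonzero, hence injective. Thus $a'_5$ is a subobject of $\overline\Delta(g'_1)$, although $|a'_5|=0<|g'_1|$. This is a contradiction.

\emph{Row $\row F$.} Use the line carrying $g_0,a'_{5,5}\in T_1$. Here $L_<=\Delta(g'_{-1})$. Lemmas \ref{Zzero} and \ref{gamma} give a nonzero $\phi:\Delta(a'_5)\wt1\to\Delta(g'_{-1})$ with $\phi\gamma=0$. Then $\Psi\phi:\nabla(a_{-2})\wt1\to\nabla(g_4)$ is nonzero and vanishes on $Z^*$. So $L(g_4)\wt{-1}$ is a composition factor of $\nabla(a_{-2})/Z^*$. By row $\row G$ it occurs just once in $\nabla(a_{-2})$, and by \eqref{tri} it occurs in $Z^*$. This is a contradiction.

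\emph{Row $\row E$.} Use the line carrying $g_1,a'_{6,6}\in T_1$. Here $L_<$ is a complex
$$\Delta(a_{-5})\to\Delta(\beta_{-2})\to\Delta(\beta'_1).$$
Its maps are nonzero by (M), and unique up to scalars by \eqref{homone}. Comparison with row $\row H$ shows that $L_<$ is the kernel of $\Delta(a'_4)\to L(a'_4)$. So $\Ext^1(Z,L_<)=0$, and Lemma \ref{gamma} gives a nonzero $\phi:\Delta(a'_6)\to\Delta(a'_4)$ with $\phi\gamma=0$.

By (ii), $\phi$ is a multiple of the central element $\mathbf E=\sum x_i^2$. So $\gamma\mathbf E=0$. As $\Psi\gamma$ is an inclusion, $\mathbf E$ acts by zero on $Z$. The support of $Z$ then meets the axis of a rotation $w$ of order three only at the origin. Hence the graded trace of $w$ on $Z$ has no pole at $t=1$. But $Z$ has class $g_1-f'_2+a'_6$, so this trace is $(t+t^2+t^6)/(1-t^3)$. This is a contradiction.

\section{Calculations for $u=2/5$}

The rows with $\cE^1\ne0$ are $\row A,\row D,\row F,\row G$. Rows $\row A$ and $\row G$ are covered by Section \ref{criteria}.

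\emph{Row $\row F$.} The lowest line carries $a_{-6}\in T_1$ and $g_0\in T_2$. The object $L_<$ is the cone of a map $\varphi:\Delta(f'_1)^{\oplus2}\wt1\to\Delta(f_{-2})$. By (M), $\varphi$ is nonzero on every summand $\Delta(f'_1)$.

If (L) fails, then Lemmas \ref{free} and \ref{pure} and (M) give a nonzero map $\Delta(g_0)\wt1\to\Delta(f'_1)^{\oplus2}$ killed by $\varphi$. By \eqref{homone}, after a change of basis it lands in one summand. In $\cQ$ it is the inclusion created at the wall $1/3$, with cokernel $a'_5$. So there is a nonzero map $a'_5\to\overline\Delta(f_{-2})$. This is impossible, since $|a'_5|=-1<-4/5=|f_{-2}|$.

\emph{Row $\row D$.} Use the line carrying $b_{-2},a'_6\in T_1$ and $g'_0\in T_2$. In the whole table of $L$, only the labels $b_{-2}$ and $g'_0$ have a piece of level $4$. Since $\overline L=0$, these two pieces cancel. So $\Delta(b_{-2})[1]$ is not a summand of $R$, and $hE^1(R)\ne0$ by Lemma \ref{pure}. Therefore $h\cE^1\not\subset\Lambda^2U\cdot\cE^1$.

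By Lemma \ref{free} and the list, $\cE'^{\,2}$ is the irreducible $SL_2$-module of dimension five, and
$$U\cE^2\cong\Lambda^2U\cdot\cE^1\oplus(U\otimes\cE'^{\,2}).$$
The constituents of the second summand have dimensions four and six, whereas $\dim\cE^1=2$. So $h\cE^1\not\subset U\cE^2$. This proves (L) at the last wall.

\section{Calculations for $c\notin\mathbb F_p$}

We prove Theorem \ref{generic}. The formulas for primed representations follow from the others by $H_c\cong H_{-c}$.

Write $L(\tau)=\sum_\sigma N_{\tau\sigma}M(\sigma)$ by means of a free resolution. Distinct values of $\kappa$ remain distinct modulo $p$. So the Euler element shows that only $\sigma$ with $\kappa_\sigma=\kappa_\tau$ occur, and that $N_{\tau\sigma}\in\mathbb Z[q]$. The element $-1\in W$ shows that $N_{gg'}$ and $N_{g'g}$ are odd and that the others are even. We have two further constraints.
\begin{itemize}
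\item[(a)] For every $w$, the polynomial $\det_b(1-qw)$ divides $\sum_\sigma N_{\tau\sigma}\chi_\sigma(w)$. This holds because $L(\tau)$ is finite dimensional.
\item[(b)] Put $\Pi=(1-q^2)(1-q^6)(1-q^{10})$. Then $\Pi M(\tau)$ is a $\mathbb Z[q]$-combination of the $L(\sigma)$. Indeed, it is the class of the quotient of $M(\tau)$ by the $p$-th powers of the basic invariants.
\end{itemize}

\begin{lemma}\label{first}
The formulas of Theorem \ref{generic} hold modulo $q^2$ for $g$, and modulo $q^4$ for the other representations.
\end{lemma}

\begin{proof}
Let $j=1$ for $(\tau,\sigma)=(g,g')$, and let $j=2$ for pairs with $\kappa_\tau=\kappa_\sigma\ne0$. The coefficient of $q^j$ in $-N_{\tau\sigma}$ counts the singular copies of $\sigma$ in degree $jp$ of $M(\tau)$.

Lift $c$ to the Witt vectors of $k$, and put $C^i=\Hom_W(\sigma,S^{jp-i}\otimes\tau\otimes\Lambda^i\h^*)$. As in \cite{DO}, the Dunkl differential $d$ and the Koszul differential $\partial$ satisfy $d\partial+\partial d=jp$. Modulo $p$, the cohomology of $d$ is $\Ext^*(q^jM(\sigma),M(\tau))$. It vanishes in degrees $\ge2$, since the block has no lowest weight in between. So the only cohomology of $(C,d)$ is $H^1$. It is killed by $p$, and its length is the required multiplicity.

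Let $Y^i=\ker\partial\cap C^i$. The subcomplex with terms $Y^{i+1}\oplus dY^i$ is acyclic, and $\partial$ identifies the terms of the quotient with the $Y^i/pY^i$. So the length is $\sum(-1)^i\rk Y^i$. The alternating sum of hook Schur functions is a power sum. Hence this is the multiplicity of $\sigma$ in the product of $\tau$ with the virtual character $w\mapsto\chi_b(w^j)$. That character is $b$ for $j=1$, and $a+f-b'$ for $j=2$. The multiplicity is $2$ for $(f,f)$ and $(\beta,\beta)$, and $1$ for the other pairs, as claimed.
\end{proof}

For $\tau=a$, conditions (a) and (b) give $N_{aa}=\Pi$. For $\tau=f$ they leave $(1-q^2)^2(1-q^6)$ and $\Pi$, and Lemma \ref{first} selects the first.

Let $X_g,X_b,X_\beta$ be the other three claimed classes. Put $Q=q^2$, and let $z$ be $q$ followed by the exchange of $g$ and $g'$. Then $X_g=(1-z)(1-z^3)(1-z^5)M(g)$, and (a) says that $L(g)=n(z)X_g$ with $n\in\mathbb Z[z]$.

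For $b$ and $\beta$, condition (a) says that the class is $(1-Q)(n_1M(b)+n_2M(\beta))$ with
$$n_1+n_2\equiv0\pmod{(1-Q)^2},\qquad n_2\equiv(1-Q-Q^{-1})n_1\pmod{\Phi_5(Q)},$$
where $\Phi_i$ is the cyclotomic polynomial. The pairs $(n_1,n_2)$ for $X_b$ and $X_\beta$ satisfy this. Their matrix has determinant $(1-Q)^2\Phi_5(Q)$ and constant term the identity. So $X_b,X_\beta$ form a basis of the solutions over $\mathbb Z[Q]$. In particular, dimensions in the two families are multiples of $60p^3$ and $24p^3$ respectively.

\emph{Suppose first that $c$ is an indeterminate.} The characters are then unchanged by $c\mapsto-c$. The image in $L(\tau)$ of the standard module over $k[c]$ specializes, at each value of $c$, to a quotient of $M_c(\tau)$ with the same character.

The algebra $H_c$ is prime and finite over its centre, of PI degree $120p^3$, by the Dunkl embedding. Simple modules have at most this dimension. One of exactly this dimension is the only simple module with its central character \cite[III.1]{BG}. Since $L(g')$ occurs in $M(g)$, we get $n(1)=1$. By (b) and the symmetry between $g$ and $g'$, the polynomial $n$ divides $(1+z)^3\Phi_6\Phi_{10}$. It has no linear term by Lemma \ref{first}. So $n=1$.

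Specialize $L(\beta)$ at $c=0$. By Section \ref{cartier} we get a quotient of the free $\cA$-module $\beta_0$. By Lemma \ref{first}, its parts in degrees $0,1,2,3$ are $\beta$, $f+g$, $f'+g'$, $\beta'$, which account for all of $X_\beta$. Its part in degree $4$ is therefore a sum of copies of $b$ and $\beta$. That part is also a quotient of $b\otimes\beta'=f'+g'$, so it is zero. Thus $L(\beta)=X_\beta$.

Write $L(b)=nX_b+n'X_\beta$. Lemma \ref{first} gives $n\equiv1$ and $n'\equiv0$ modulo $Q^2$. We have
$$\Pi M(\beta)=\Phi_3(Q)\bigl(QX_b+(1+Q^4)X_\beta\bigr).$$
By (b), $n$ divides $Q\Phi_3(Q)$, so $n=1$.

Now twist $L(b)$ by $x\mapsto y$, $y\mapsto-x$, $w\mapsto\det(w)w$, $c\mapsto-c$. This reverses the grading. The result is a simple module of the same family which contains a one dimensional representation of $W$. So it is a shift of $L(b)$. The coefficients of $X_b$ and $X_\beta$ are antipalindromic in $Q$, with respect to the degrees $5$ and $3$. Hence $n'(Q)=Q^2n'(Q^{-1})$, and $n'=0$.

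\emph{Now let $c\in k\setminus\mathbb F_p$.} Specialization gives quotients of $M_c(g)$, $M_c(\beta)$, $M_c(b)$ with classes $X_g$, $X_\beta$, $X_b$. The first two have the least possible dimension, so they are simple. For the third, comparing coefficients of $X_b$ shows that $X_b=L(b)+n''X_\beta$, where $n''$ has nonnegative coefficients. By Lemma \ref{first}, $Q^2$ divides $n''$. The top part of $X_b$ is $b'$, in degree $10p-3$, whereas $Q^2X_\beta$ has $\beta'$ in that degree. So $n''=0$. This proves Theorem \ref{generic}.\qed

\end{document}
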